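\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newcommand{\HOD}{\textnormal{HOD}}
\newcommand{\OD}{\textnormal{OD}}
\newcommand{\ZF}{\textnormal{ZF}}
\newcommand{\ZFC}{\textnormal{ZFC}}
\newcommand{\AD}{\textnormal{AD}}
\newcommand{\DC}{\textnormal{DC}}
\newcommand{\Col}{\textnormal{Col}}
\newcommand{\Ult}{\textnormal{Ult}}
\newcommand{\crit}{\textnormal{crit}}
\newcommand{\ran}{\textnormal{ran}}
\newcommand{\dinf}{\delta_\infty}
\newcommand{\PP}{\mathbb P}

\begin{document}
\title{A note on the failure of the HOD hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
This note constructs, from a determinacy hypothesis, a model of ZFC that has a
proper class of large cardinals and satisfies the second alternative of Woodin's
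HOD dichotomy.

An uncountable regular cardinal \(\rho\) is \emph{\(\omega\)-strongly measurable in
\(\HOD\)} if for some \(\gamma\) with \((2^\gamma)^{\HOD}<\rho\), the set
\(S^\rho_\omega\) of ordinals below \(\rho\) of cofinality \(\omega\) has no partition
in \(\HOD\) into \(\gamma\) stationary sets. The \emph{\(\HOD\) hypothesis} says that
arbitrarily large regular cardinals lack this property. By Woodin's dichotomy
\cite{Midrasha}, as sharpened by Goldberg \cite{Note,SC}, if \(\kappa\) is strongly
compact, the \(\HOD\) hypothesis is equivalent to the \(\kappa\)-cover property of
\(\HOD\). The \emph{\(\HOD\) conjecture} predicts that sufficiently strong large
cardinal axioms imply the \(\HOD\) hypothesis.

Large cardinals beyond choice yield models with extendible cardinals in which the
\(\HOD\) hypothesis fails \cite{SEM,ABL}, but the consistency of those axioms is
precisely what the conjecture puts in doubt. Much less is known from other
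assumptions. Ben-Neria--Hayut \cite{BNH} made every successor of a regular cardinal
\(\omega\)-strongly measurable in \(\HOD\). Blue--Larson--Sargsyan \cite{BLS2} then
showed that ZFC does not prove the \(\HOD\) hypothesis, by forcing over a minimal
Nairian model. They remark that their methods apply more widely, but the model they
construct has no inaccessible cardinals.

An inaccessible cardinal \(\kappa\) is \emph{strongly unfoldable} if for every
ordinal \(\gamma\) and every transitive model \(K\) of \(\ZFC^-\) of size \(\kappa\)
with \(\kappa\in K\) and \(K^{<\kappa}\subseteq K\), there are a transitive set
\(K'\supseteq V_\gamma\) and an elementary \(j:K\to K'\) with \(\crit(j)=\kappa\) and
\(j(\kappa)>\gamma\). One may also require \(K'\) to be closed under
\(\gamma\)-sequences \cite{DH}, so this is supercompactness restricted to domains of
size \(\kappa\). Such cardinals are totally indescribable.

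\begin{thm}\label{thm:main}
Assume \(\ZF+\DC+\AD^+\). Suppose there is a least branch hod pair \((P,\Sigma)\)
such that \(P\) satisfies \(\ZFC\), has no superstrong cardinals, and has a Woodin
limit of Woodin cardinals with \(\omega\) Woodin cardinals and then an inaccessible
above it. Then in a forcing extension there is a transitive model \(W\) of \(\ZFC\)
in which the following hold:
\begin{enumerate}[(1)]
\item There is a proper class of strongly unfoldable cardinals.
\item For every uncountable regular cardinal \(\rho\), the set \(S^\rho_\omega\)
cannot be split into two ordinal definable stationary sets. In particular,
\(\rho\) is \(\omega\)-strongly measurable in \(\HOD\).
\end{enumerate}
\end{thm}

We will prove a stronger form of (1), in which the reflected formula may quantify
over the whole universe.

\begin{thm}\label{thm:reflect}
The model \(W\) has unboundedly many inaccessible cardinals \(\kappa\) with the
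following property. Whenever \(A\subseteq W_\kappa\) belongs to \(W\), \(\gamma\) is
an ordinal, and \(W\vDash\varphi(A,\kappa,\gamma)\), there are
\(\alpha,\beta<\kappa\) such that \(W\vDash\varphi(A\cap W_\alpha,\alpha,\beta)\).
\end{thm}

Applied to formulas of the form ``\(\gamma>\kappa\) and
\(V_\gamma\vDash\chi(A,\kappa)\),'' this says that \(\kappa\) is shrewd, which by a
theorem of L\"ucke \cite{Luecke} is equivalent to strong unfoldability.

These theorems fall short of refuting the \(\HOD\) conjecture. They do not produce a
strongly compact cardinal, and we do not know whether \(W\) has a measurable
cardinal. The hypothesis lies in the short extender region, but it is stronger than
the one needed in \cite{BLS2}, and we do not prove its consistency. Steel
\cite{Steel} constructs hod pairs well beyond this level from large cardinals and
the unique iterability of \(V\).

The plan of the proof comes from Blue--Larson--Sargsyan \cite{BLS1,BLS2}. They
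introduced the models we force over, and the ideas of reflecting countable sequences
below strong cardinals and of reading off \(\omega\)-clubs from iteration trees are
theirs. The difficult part is to force the Axiom of Choice without losing the Power
Set Axiom, which they do through a detailed analysis of the minimal model. Our main
new observation (Lemma \ref{lma:least}) is that the lexicographically least
realization of an iterate into the direct limit is itself an iteration map, although
possibly for a different strategy. This gives a closure property (Proposition
\ref{prp:closure}) that requires no minimality.

\section{The proof}
\subsection{Hod pairs}
Fix \((P,\Sigma)\) as in Theorem \ref{thm:main}. We use the terminology of
\cite{Steel}. Hod pairs are countable with scope HC, and Woodinness is witnessed by
extenders on the sequence. If \(Q\equiv P\), let \(\delta^Q\) be the least Woodin
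limit of Woodin cardinals of \(Q\).

A \emph{pair} is a least branch hod pair \((Q,\Sigma_Q)\) such that \(Q\equiv P\) and
\(Q|\delta^Q\) is mouse equivalent to \(P|\delta^P\), each with its induced strategy.
We usually suppress the strategy. An \emph{iterate} of a pair \(Q\) is the last pair
\(R\) of a countable stack based on \(Q|\delta^Q\) whose main branch does not drop,
and \(i_{Q,R}:Q\to R\) is the iteration map.

Let \(M\) be the direct limit of the iterates of \(P|\delta^P\), and let \(\dinf\) be
its height. Each pair \(Q\) has a cofinal elementary direct limit map
\(\pi_Q:Q|\delta^Q\to M\), and \(\pi_R\circ i_{Q,R}=\pi_Q\). Given \(Q\), any
countable subset of \(M\) is contained in \(\ran(\pi_R)\) for some iterate \(R\) of
\(Q\). We then say that \(R\) \emph{captures} it.

We use the following facts from \cite{Steel} and \cite{SS}.
\begin{enumerate}[(a)]
\item If \(S\) is a hod pair and \(h:R\to S\) is elementary, then \(R\) with the
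pullback strategy \(\Sigma_S^h\) is a hod pair. We then call \(h\) a \emph{map of
pairs}. Iteration maps are maps of pairs.
\item (Dodd--Jensen) If \(h:R\to S\) is a map of pairs, then \(R\) is below or
equivalent to \(S\) in the mouse order, and likewise for corresponding initial
segments. If \(R\) and \(S\) are pairs in our sense, then
\(\pi_R(\alpha)\leq\pi_S(h(\alpha))\) for all \(\alpha<\delta^R\).
\item (Full normalization) Every iterate of \(Q\) is reached by a single normal
tree, with the same iteration map and tail strategy. Each extender on its main
branch is close to the model to which it is applied. If \(E\) is the extender
chosen from a model of the tree, then that model and all later ones have the same
strategies for their initial segments below \(\lambda(E)=i_E(\crit(E))\).
\item (Genericity iterations) If \(\eta<\delta'\) and \(\delta'\) is Woodin in
\(Q\), any real can be made to lie in a \(\Col(\omega,i(\delta'))\)-generic
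extension of the last model of an iteration \(i\) that is based on \(Q|\delta'\) and
has critical points above \(\eta\).
\item (Generic interpretability) If \(\lambda\) is a limit of Woodin cardinals of a
hod pair \(Q\), then in generic extensions of \(Q\) by collapses of size less than
\(\lambda\), the restrictions of the strategies \(\Sigma_{Q|\eta}\), for
\(\eta<\lambda\), to countable stacks are uniformly definable from \(Q\).
\end{enumerate}

\begin{lma}\label{lma:cut}
Suppose \(R\) is an iterate of \(Q\), \(i=i_{Q,R}\), and \(\nu<\delta^Q\) is an
infinite cardinal of \(Q\). Suppose \(\beta\leq i(\nu)\) is closed under \(i(f)\) for
every \(f:\nu^{<\omega}\to\nu\) in \(Q\). Then \(i\) factors into iteration maps
\(i_0:Q\to R_0\) and \(i_1:R_0\to R\) such that:
\begin{enumerate}[(1)]
\item \(i_0(\nu)=\beta\) and \(i_1\) is the identity below \(\beta\).
\item Every element of \(R_0\) has the form \(i_0(f)(a)\) with \(f\in Q\) and
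\(a\in\beta^{<\omega}\).
\item If \(\beta<i(\nu)\), the normal measure on \(\beta\) derived from \(i_1\)
belongs to \(R_0\).
\item If \(\zeta=\eta^{++}\) in both \(R_0\) and \(R\), and \(R_0|\zeta=R|\zeta\), then
the two pairs have the same strategy for \(R|\eta\).
\end{enumerate}
\end{lma}
We say that \(R_0\) is obtained by \emph{cutting} at \(\beta\). One can always cut at
\(i(\nu)\).
\begin{proof}
Consider the normal tree from \(Q\) to \(R\). We claim that no extender \(E\) on its
main branch satisfies \(\crit(E)<\beta<\lambda(E)\).

Suppose \(E\) does. Let \(\mu=\crit(E)\), and let \(Q'\) be the model to which \(E\) is
applied. Then \(\mu\leq i_{Q,Q'}(\nu)\), and \(Q'\) is generated by
\(\ran(i_{Q,Q'})\) and ordinals below \(\mu\). The later maps on the branch are the
identity below \(\lambda(E)\). So our hypothesis on \(\beta\) implies that \(\beta\) is
closed under \(i_E(g)\) for every \(g:\mu^{<\omega}\to\mu\) in \(Q'\). Hence the
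ultrapower by \(E\restriction\beta\) sends \(\mu\) to \(\beta\). By the initial segment
condition, \(E\restriction\beta\in\Ult(Q',E)\), and there it witnesses that \(\mu\) is
superstrong. This contradicts \(\Ult(Q',E)\equiv P\).

Let \(R_0\) be the first model on the branch whose map to \(R\) is the identity below
\(\beta\). By the claim, the earlier extenders on the branch have
\(\lambda(E)\leq\beta\), which gives (2). We have \(i_0(\nu)\geq\beta\), since
otherwise \(i(\nu)=i_0(\nu)<\beta\). By (2) and the closure of \(\beta\), every ordinal
below \(i_0(\nu)\) is less than \(\beta\). This gives (1).

Clause (3) follows from closeness. For (4), the extender chosen from \(R_0\) has
index at least \(\zeta\), so (c) applies.
\end{proof}

Let \(B\) be a set of reals coding the strategy for \(P|\delta^P\), and let \(D\) be the
least level of \(L(B,\mathbb R)\) that satisfies ZF. The next proof shows that \(D\)
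exists. Every pair gives the same \(D\), since mouse equivalent strategies are
obtained from one another by taking a tail and a pullback.

\begin{lma}\label{lma:truth}
There is a formula \(\psi\) with the following property. Suppose \(Q\) is a pair,
\(\eta<\delta^Q\), \(g\subseteq\Col(\omega,\eta)\) is \(Q\)-generic, and
\(t:\omega\to\delta^Q\) belongs to \(Q[g]\). Then for every formula \(\varphi\),
\[D\vDash\varphi(M,\pi_Q\circ t)\iff (Q[g],Q)\vDash\psi(\varphi,t).\]
\end{lma}
\begin{proof}
This is the usual derived model computation; compare \cite{SW}. In an extension of
\(V\) by \(\Col(\omega,\mathbb R)\), perform an \(\mathbb R^V\)-genericity iteration
\(Q\to Q'\) at the first \(\omega\) Woodin cardinals above \(\delta^Q\), with critical
points above \(\delta^Q\). The model \(Q'\) is wellfounded, since it embeds into the
direct limit of all nondropping countable iterations of \(Q\). The iteration lifts to
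\(Q[g]\to Q'[g]\), and \(\mathbb R^V\) is the set of reals of a symmetric collapse of
\(Q'[g]\).

By (e), the strategy for \(Q|\delta^Q\) is definable from \(Q'\) in
\(Q'(\mathbb R^V)\). Since \(Q'\) has an inaccessible above the Woodin cardinals used,
\(D\) exists and belongs to \(Q'(\mathbb R^V)\). Thus \(D\), \(M\), and \(\pi_Q\) are
uniformly definable there. Let \(\psi(\varphi,t)\) say that the symmetric collapse
forces \(D\vDash\varphi(M,\pi_Q\circ t)\), using these definitions. The lemma follows
from the homogeneity of the collapse and the elementarity of \(Q[g]\to Q'[g]\).
\end{proof}

The right side of this equivalence depends only on the structure \(Q\), and not on
its external strategy. This will be essential in Proposition \ref{prp:closure}.

Since \(\AD^+\) is downward absolute to transitive models containing all the reals
\cite{Larson}, \(D\) satisfies \(\AD^++V=L(P(\mathbb R))\). From now on, \(\OD\) and
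\(\HOD\) are computed in \(D\) unless we say otherwise. A set is \emph{definable from
\(s\)} if it is definable in \(D\) from \(M\) and \(s\).

\begin{lma}\label{lma:hod}
\(M=\HOD\cap V_{\dinf}\).
\end{lma}
\begin{proof}
By comparison in \(D\), \(M\) is \(\OD\), so \(M\subseteq\HOD\). Suppose some \(\OD\)
subset of some \(\rho<\dinf\) is not in \(M\). The least such set \(A\) is definable
from \(\rho\). If \(Q\) captures \(\rho\), then by Lemma \ref{lma:truth},
\(A^Q=\pi_Q^{-1}[A]\) is uniformly definable in \(Q\) from \(\pi_Q^{-1}(\rho)\). So
\(i_{Q,R}(A^Q)=A^R\) for all iterates \(R\) of \(Q\). It follows that
\(A=\pi_Q(A^Q)\in M\), a contradiction.
\end{proof}

\subsection{Reflection}
Let \(I=\bigcup_{\xi<\dinf}\xi^\omega\). Note that \(I\in D\). Let \(N^+=\HOD_I\) be
the class of sets hereditarily ordinal definable from members of \(I\). Let
\(N_\alpha=N^+\cap V_\alpha\) and \(N=N_{\dinf}\). This is the Nairian model at
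\(\dinf\), in the form used in \cite{GS}. We freely code reals, ordinals, and finite
tuples from \(I\) as members of \(I\).

For a pair \(Q\), let \(T^Q\) be the set of \((\eta,p,\varphi,\tau)\) such that
\(\eta<\delta^Q\), \(\tau\) is a nice \(\Col(\omega,\eta)\)-name for a function from
\(\omega\) to \(\eta\), and \(p\) forces \(\psi(\varphi,\tau)\). This is a subset of
\(Q|\delta^Q\) that is uniformly definable in \(Q\).

Say \(\nu<\delta^Q\) is \emph{\(T\)-strong} in \(Q\) if for all \(\zeta<\delta^Q\), some
total extender \(E\) on the sequence of \(Q|\delta^Q\) has critical point \(\nu\), has
\(\lambda(E)>\zeta\), and satisfies \(i_E(T^Q)\cap Q|\zeta=T^Q\cap Q|\zeta\). Call
\(\kappa\) \emph{reflecting} if \(\kappa=\pi_Q(\nu)\) for some iterate \(Q\) of \(P\) in
which \(\nu\) is \(T\)-strong. Call \(\kappa\) \emph{good} if it is a reflecting limit
of reflecting cardinals. Since \(\delta^P\) is Woodin in \(P\), the good limits of good
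cardinals are unbounded in \(\dinf\).

\begin{lma}\label{lma:reflection}
Suppose \(\kappa\) is reflecting, \(\xi<\kappa\), and \(s\in I\). Then there are
\(\alpha\in(\xi,\kappa)\) and a bounded \(\bar s\in\kappa^\omega\) such that for all
formulas \(\varphi\) and all \(x\in\alpha^\omega\),
\[D\vDash\varphi(M,\kappa,s,x)\iff D\vDash\varphi(M,\alpha,\bar s,x).\]
\end{lma}
\begin{proof}
Choose \(Q\) capturing \(\xi\) such that \(\kappa=\pi_Q(\nu)\) for a \(T\)-strong
\(\nu\), and \(s=\pi_Q\circ t\) for some \(t:\omega\to\eta\) with
\(\nu<\eta<\delta^Q\). Let \(\delta'\) be the least Woodin cardinal of \(Q\) above
\(\eta\), and let \(\zeta=(\delta')^{++Q}\). Let \(E\) witness that \(\nu\) is
\(T\)-strong for \(\zeta\), and set
\[Q^*=\Ult(Q,E),\qquad \alpha=\pi_{Q^*}(\nu),\qquad \bar s=\pi_{Q^*}\circ t.\]
Since \(\eta<i_E(\nu)\), we have \(\xi<\alpha<\pi_{Q^*}(\eta)<\kappa\).

Fix \(x\in\alpha^\omega\). Take an iterate \(S\) of \(Q^*\) capturing \(x\), and let
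\(i=i_{Q^*,S}\) and \(\beta=i(\nu)\). Write \(x=\pi_S\circ u\) with
\(u:\omega\to\beta\). By cutting at \(\beta\), we may assume \(S=\Ult(Q^*,F)\), where
\(F\) is the extender of length \(\beta\) derived from \(i\).

Now regard \(S\) as an iterate of \(Q\), with iteration map \(i\circ i_E\). If
\(f:\nu^{<\omega}\to\nu\) is in \(Q\), then \(i_E(f)\) extends \(f\), so \(\beta\) is
closed under \(i(i_E(f))\). Cut this iteration at \(\beta\), and call the result \(R\).
Since \(i_E(Z)\cap\nu^{<\omega}=Z\) for all \(Z\subseteq\nu^{<\omega}\) in \(Q\), we have
\(R=\Ult(Q,F)\). Moreover \(\pi_R\) and \(\pi_S\) agree below \(\beta\).

Thus \(R\) and \(S\) are ultrapowers by the same extender of models that agree below
\(\zeta\). It follows that \(i_{Q,R}\) and \(i\) agree on \(Q|\zeta\), that
\(R|i(\zeta)=S|i(\zeta)\), and that \(T^R\) and \(T^S\) have the same elements with first
coordinate \(i(\delta')\). By Lemma \ref{lma:cut}(4), \(R\) and \(S\) have the same
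strategy for \(R|i(\delta')\).

We can therefore apply one genericity iteration at \(i(\delta')\), above \(i(\eta)\), to
both pairs, making \(i\circ t\) and \(u\) generic. The resulting pairs \(R'\) and \(S'\)
have the same subsets of the image of \(\delta'\), and their predicates \(T\) agree
there. The map \(\pi_{R'}\) sends \((\beta,i\circ t,u)\) pointwise to \((\kappa,s,x)\),
while \(\pi_{S'}\) sends it to \((\alpha,\bar s,x)\). Now apply Lemma \ref{lma:truth}.
\end{proof}

\begin{lma}\label{lma:bounded}
Suppose \(\kappa\) is reflecting or \(\kappa=\dinf\), and \(\xi<\kappa\). Then \(N^+\)
contains no cofinal map from \(\xi^\omega\) to \(\kappa\).
\end{lma}
\begin{proof}
Suppose \(f\) is such a map. Replacing \(f\) with the least such map that is \(\OD\)
from the same member of \(I\), we may assume \(f\) is definable from some \(s\in I\).

Suppose \(\kappa\) is reflecting, and take \(\alpha\) and \(\bar s\) as in Lemma
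\ref{lma:reflection}. The same formula defines from \(\bar s\) a map
\(\bar f:\xi^\omega\to\alpha\). The statement \(\bar f(x)=\gamma\) has its parameters
\(x\) and \(\gamma\) below \(\alpha\), so it implies \(f(x)=\gamma\). Hence \(f\) is bounded
by \(\alpha\).

Suppose \(\kappa=\dinf\). Choose \(Q\) capturing \(s\) and \(\xi\), with their preimages
bounded below a Woodin cardinal \(\delta'<\delta^Q\). By Lemma \ref{lma:truth}, for
\(t,u\) in a \(\Col(\omega,\delta')\)-extension of \(Q\), the least \(\gamma\) such that
\(\pi_Q(\gamma)\) exceeds the ordinal that our formula defines from \(\pi_Q\circ t\) and
\(\pi_Q\circ u\) is definable in that extension, if it exists. Let \(\beta\) be the
supremum of the values that are forced for \(\gamma\), over all conditions and all nice
names for functions from \(\omega\) to \(\delta'\). Then \(\beta\) is definable in \(Q\)
from \(\delta'\), and \(\beta<\delta^Q\).

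Given \(x\in\xi^\omega\), use (d) to find an iterate \(R\) of \(Q\) capturing \(x\) such
that the preimages of \(s\) and \(x\) are generic at \(i_{Q,R}(\delta')\). By
elementarity, \(f(x)<\pi_R(i_{Q,R}(\beta))=\pi_Q(\beta)\). So again \(f\) is bounded.
\end{proof}

In ZF, an uncountable cardinal \(\kappa\) is \emph{inaccessible} if there is no cofinal
map from any \(V_\beta\) with \(\beta<\kappa\) to \(\kappa\). Let \(X\) be the set of
\(\kappa\leq\dinf\) such that \(\kappa\) is inaccessible in \(N^+\) and for all
\(\beta<\kappa\), there is an \(\OD\) surjection from \(\gamma^\omega\) onto \(N_\beta\) for
some \(\gamma<\kappa\).

\begin{prp}\label{prp:ZF}
The set \(X\) contains \(\dinf\) and every good cardinal. In particular,
\(N\vDash\ZF+\DC\).
\end{prp}
\begin{proof}
We first show that if \(\kappa\) is reflecting and \(\xi<\kappa\), there is an \(\OD\)
surjection from \(\kappa^\omega\) onto \(P(\xi^\omega)\cap N^+\).

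For \(s\in I\) and \(\beta<\dinf\), let \(Z(s,\beta)\) be the \(\beta\)-th subset of
\(\xi^\omega\) in the canonical wellorder of \(\OD_s\), if there is one. By Lemma
\ref{lma:reflection}, each such set equals \(Z(\bar s,\bar\beta)\) for some
\(\bar s\in\kappa^\omega\) and \(\bar\beta<\kappa\). Suppose that for some \(s\), the set
\(Z(s,\beta)\) exists for every \(\beta<\dinf\). Sending \((\bar s,\bar\beta)\) to the
\(\beta\) with \(Z(\bar s,\bar\beta)=Z(s,\beta)\), when there is one, then contradicts
Lemma \ref{lma:bounded}. So the sets \(Z(s,\beta)\) exhaust \(P(\xi^\omega)\cap N^+\),
and \(Z\) yields the desired surjection.

Now suppose \(\kappa\) is good or \(\kappa=\dinf\). We obtain the surjections onto
\(N_\beta\) by induction on \(\beta<\kappa\). The successor step follows from the
previous paragraph. At limit steps, combine the least surjections for the earlier
levels. The ordinals \(\gamma\) involved are bounded in \(\kappa\) by Lemma
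\ref{lma:bounded}, which then also shows that \(\kappa\) is inaccessible in \(N^+\).

Finally, \(N\) is closed under \(\omega\)-sequences of bounded rank, so it satisfies DC.
\end{proof}

If \(\kappa\in X\), then by using the least surjections, every element of \(N_\kappa\) is
definable from a bounded member of \(\kappa^\omega\), by one fixed formula. Every
limit point of \(X\) that is inaccessible in \(N^+\) belongs to \(X\).

If \(\theta\) is good, then
\begin{equation}\label{eq:elementary}
(N_\theta,X\cap\theta)\prec(N,X\cap\dinf).
\end{equation}
To see this, suppose an existential statement with parameters in \(N_\theta\) has a
witness in \(N\). Let \(s\) code the witness together with its rank, and apply Lemma
\ref{lma:reflection} at \(\theta\). Then \(\bar s\) codes a witness of rank below
\(\theta\).

The next lemma is essentially due to Blue--Larson--Sargsyan \cite{BLS2}. Our proof
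uses two theorems of Woodin on \(\AD^++V=L(P(\mathbb R))\), proved in
\cite[Section 2]{GS}. First, every countably complete ultrafilter of \(\HOD\) extends
to a countably complete filter, so measurable cardinals of \(\HOD\) have uncountable
cofinality. Second, \(\HOD\) satisfies the Ultrapower Axiom, so by \cite{UA}, each of
its measurable cardinals carries exactly one normal measure concentrating on
nonmeasurables.

\begin{lma}\label{lma:club}
Suppose \(\rho<\dinf\) is regular in \(M\) and has uncountable cofinality, and
\(A\subseteq\rho\) is \(\OD\). Then there is a closed unbounded \(C\subseteq\rho\) in
\(N\) such that \(C\cap S^\rho_\omega\) is contained in \(A\) or disjoint from \(A\).
\end{lma}
\begin{proof}
By Lemma \ref{lma:hod}, there is a pair \(Q\) with \(\rho=\pi_Q(\nu)\) and
\(A=\pi_Q(\bar A)\). Let \(C\) be the set of \(\alpha<\rho\) that are closed under
\(\pi_Q(f)\) for all \(f:\nu^{<\omega}\to\nu\) in \(Q\). Then \(C\in N\), and \(C\) is the
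intersection of countably many closed unbounded sets.

Fix \(\alpha\in C\) of cofinality \(\omega\), and write \(\alpha=\pi_R(\beta)\) for an
iterate \(R\) of \(Q\). Cut at \(\beta\), obtaining \(i_0:Q\to R_0\) and \(i_1:R_0\to R\).
The normal measure \(U\) on \(\beta=i_0(\nu)\) derived from \(i_1\) belongs to \(R_0\).
Since \(\alpha\) is not measurable in \(M\), \(U\) concentrates on nonmeasurables. Hence
\(U=i_0(U_0)\), where \(U_0\) is the unique such measure on \(\nu\) in \(Q\). So
\(\alpha\in A\) if and only if \(\bar A\in U_0\), and this does not depend on \(\alpha\).
\end{proof}

\subsection{Least realizations}
Suppose \(K\) is a countable premouse and \(\langle a_m:m<\omega\rangle\) enumerates its
ordinals. Consider the elementary embeddings \(e:K\to M|\zeta\) that take prescribed
values on a given set of ordinals. If there is one, then there is a \emph{least} one,
meaning that \(\langle e(a_m):m<\omega\rangle\) is lexicographically least. This is
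because every element of \(K\) is definable from ordinals, and each instance of
elementarity involves finitely many values.

\begin{lma}\label{lma:least}
Suppose \(R\) is an iterate of \(Q\), \(i=i_{Q,R}\), and \(\eta<\delta^Q\) is a successor
cardinal of \(Q\). Assume every element of \(R\) has the form \(i(f)(a)\) with
\(a\in i(\eta)^{<\omega}\). Relative to some enumeration of \(i(\eta)\), let
\[e:R|i(\eta)\to M|\pi_Q(\eta)\]
be the least elementary embedding such that \(e\circ i\) agrees with \(\pi_Q\) on
\(\eta\). Then there is a strategy \(\Lambda\) such that \((R,\Lambda)\) is a pair and
\(\pi_{(R,\Lambda)}\) extends \(e\).
\end{lma}
\begin{proof}
The restriction of \(\pi_R\) satisfies the constraint, so \(e\) exists. Let \(S\) be an
iterate of \(Q\) capturing \(\ran(e)\). Define \(h:R\to S\) by
\[h(i(f)(a))=i_{Q,S}(f)\big(\pi_S^{-1}(e(a))\big).\]
Since \(i\) is continuous at \(\eta\), each \(a\) lies in \(i(\eta')^{<\omega}\) for some
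\(\eta'<\eta\). Every \(Z\subseteq(\eta')^{<\omega}\) in \(Q\) belongs to \(Q|\eta\), and
\[a\in i(Z)\iff e(a)\in\pi_Q(Z)\iff\pi_S^{-1}(e(a))\in i_{Q,S}(Z).\]
So \(h\) is well defined and elementary. Moreover \(h\circ i=i_{Q,S}\), and
\(\pi_S\circ h\) extends \(e\).

Let \(\Lambda=\Sigma_S^h\). Its pullback by \(i\) is the pullback of \(\Sigma_S\) by
\(i_{Q,S}\), which is \(\Sigma_Q\). Thus \(i:Q\to(R,\Lambda)\) and \(h:(R,\Lambda)\to S\) are
maps of pairs. Since \(Q|\delta^Q\) and \(S|\delta^S\) are mouse equivalent, (b) implies
that \((R,\Lambda)\) is a pair. Let \(\pi\) be its direct limit map.

By (b), on ordinals we have \(\pi_Q\leq\pi\circ i\) and \(\pi\leq\pi_S\circ h\). Since
\(\pi_S\circ h\circ i=\pi_Q\), it follows that \(\pi\circ i=\pi_Q\). So the restriction of
\(\pi\) to \(R|i(\eta)\) is one of the embeddings among which \(e\) is least. It is also
pointwise below or equal to \(e\), and hence it equals \(e\).
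\end{proof}

We do not claim that \(\Lambda=\Sigma_R\). By Lemma \ref{lma:truth}, this does not matter
for sequences that are already generic over \(R\).

\begin{prp}\label{prp:closure}
Suppose \(\kappa\in X\cap\dinf\). Then the following holds in \(N\). Suppose \(Y\) is a
nonempty set and \(\Phi\) assigns a nonempty subset of \(Y\) to each \((x,f)\) such that
\(x\in N_\kappa\) and \(f:N_\alpha\to Y\) for some \(\alpha<\kappa\). Then there is a
function \(F:N_\kappa\to Y\) such that for all \(x\in N_\kappa\) and \(\alpha<\kappa\),
\[\ran(F)\cap\Phi(x,F\restriction N_\alpha)\neq\emptyset.\]
\end{prp}
\begin{proof}
Pulling back along a surjection, we may assume \(Y=\gamma^\omega\) for some
\(\gamma<\dinf\). Fix \(s\in I\) from which \(\Phi\) is definable. Choose a pair \(Q\)
capturing \(s\), \(\gamma\), \(\kappa\), and an ordinal \(\eta_*<\dinf\) above all of them.

In \(M\), define by recursion on \(\alpha<\kappa\):
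\begin{itemize}
\item \(\sigma_\alpha\) is the supremum of \(\eta_*\) and the \(\eta_\beta\) for \(\beta<\alpha\).
\item \(\delta_\alpha\) is the least Woodin cardinal above \(\sigma_\alpha\).
\item \(\eta_\alpha=\delta_\alpha^{++}\).
\end{itemize}
These sequences belong to \(\ran(\pi_Q)\). Let \(\langle f_n:n<\omega\rangle\) enumerate
the functions from \(\kappa\) to \(\sup_{\alpha<\kappa}\eta_\alpha\) in \(\ran(\pi_Q)\).

A \emph{code} consists of a countable premouse \(K\), an enumeration of its ordinals,
a partial function \(c\) from its ordinals to \(\omega\times\kappa\), and an
\(\omega\)-sequence \(w\) of its ordinals. Codes belong to \(N_\kappa\). Given
\(\alpha<\kappa\) and a code \(z\), let \(e:K\to M|\eta_\alpha\) be the least elementary
embedding such that \(e(a)=f_n(\xi)\) whenever \(c(a)=(n,\xi)\). Set
\[F(\alpha,z)=e\circ w\]
if \(e\) exists and \(e\circ w\in\gamma^\omega\). On all other elements of \(N_\kappa\), let
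the value of \(F\) be the constant sequence \(0\). Since \(F\) is definable from a member
of \(I\), it belongs to \(N\).

The restriction \(F\restriction N_\alpha\) only involves embeddings into
\(M|\eta_\beta\) for \(\beta<\alpha\). So it is definable from \(\alpha\), \(\gamma\),
\(\kappa\), \(\eta_*\), and the sequence
\begin{equation}\label{eq:truncations}
\langle f_n\cap(\kappa\times\sigma_\alpha):n<\omega\rangle.
\end{equation}
Each term of this sequence belongs to \(M|\sigma_\alpha^{+M}\), so it is coded by an
ordinal below \(\sigma_\alpha^{+M}\). Any iterate of \(Q\) that captures \(\alpha\) captures
these ordinals.

Now fix \(x\in N_\kappa\) and \(\alpha<\kappa\), and fix \(s_x\in\kappa^\omega\) from which
\(x\) is definable. Let \(Q_1\) be an iterate of \(Q\) capturing \(\alpha\) and \(s_x\). By
cutting at the preimage of \(\kappa\), we may assume that every ordinal in
\(\ran(\pi_{Q_1})\cap\eta_\alpha\) has the form \(f_n(\xi)\) with \(\xi<\kappa\).

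Let \(r\in I\) combine \(s\), \(s_x\), \(\alpha\), \(\gamma\), \(\kappa\), \(\eta_*\), and the
ordinals coding \eqref{eq:truncations}. Then \(Q_1\) captures \(r\), and \(r\) lies below
\(\sigma_\alpha^{+M}\). There is a formula \(\varphi\) such that for all \(y\in I\),
\[y\in\Phi(x,F\restriction N_\alpha)\iff D\vDash\varphi(M,r,y).\]

Choose such a \(y\). Iterate \(Q_1\) to capture \(y\). Then apply (d) at the preimage of
\(\delta_\alpha\), above the preimage of \(\sigma_\alpha^{+M}\), to make the preimages \(t\)
and \(w\) of \(r\) and \(y\) generic. Finally, cut the whole iteration from \(Q_1\) at the
preimage of \(\eta_\alpha\). This last step changes neither the model nor its direct
limit map below that ordinal, so it preserves genericity. Call the result \(R\), and
let \(g\) be the generic, so that \(t,w\in R[g]\). By Lemma \ref{lma:truth},
\begin{equation}\label{eq:internal}
(R[g],R)\vDash\psi(\varphi,(t,w)).
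\end{equation}

Let \(i=i_{Q_1,R}\) and \(\eta=\pi_{Q_1}^{-1}(\eta_\alpha)\). Fix an enumeration of
\(i(\eta)\), and let \(e:R|i(\eta)\to M|\eta_\alpha\) be the least elementary embedding
such that \(e\circ i\) agrees with \(\pi_{Q_1}\) on \(\eta\). By Lemma \ref{lma:least}, \(e\)
is a restriction of the direct limit map of some pair \((R,\Lambda)\). Applying Lemma
\ref{lma:truth} to this pair and using \eqref{eq:internal}, we obtain
\[D\vDash\varphi(M,e\circ t,e\circ w).\]
Since \(Q_1\) captures \(r\), we have \(e\circ t=r\). Therefore
\(e\circ w\in\Phi(x,F\restriction N_\alpha)\).

The values prescribed for \(e\) lie in \(\ran(\pi_{Q_1})\cap\eta_\alpha\), so they have the
form \(f_n(\xi)\). Hence \(e\circ w=F(\alpha,z)\) for some code \(z\).
\end{proof}

\subsection{Forcing the Axiom of Choice}
We use a variant of Woodin's iteration of collapses \cite{SEM}, with Proposition
\ref{prp:closure} in place of supercompactness. Fix a good limit \(\theta\) of good
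cardinals, and let \(\Gamma\) be the closure of \(\{\omega\}\cup(X\cap(\theta+1))\). In
\(N\), define an iteration \(\langle\PP_\nu:\nu\in\Gamma\rangle\) as follows.
\begin{itemize}
\item \(\PP_\omega\) is trivial.
\item If \(\kappa\) is the successor of \(\nu\) in \(\Gamma\), then
\(\PP_\kappa=\PP_\nu*\Col(\nu^+,{<}\kappa)\). The conditions of this collapse are the
partial functions \(p\) on \(\kappa\times\nu^+\) of size at most \(\nu\) with
\(p(\alpha,\xi)\in N_{\alpha+1}\).
\item At limit points of \(\Gamma\) that belong to \(X\), take direct limits. At the other
limit points, take inverse limits.
\end{itemize}
We use names of bounded rank, so that \(\PP_\kappa\subseteq N_\kappa\) for
\(\kappa\in X\cap\Gamma\).

Given two conditions in one of these collapses, exchanging their values at each
point of their common domain defines an automorphism that makes the first compatible
with the second. No choice is involved, so the usual recursion shows that the
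iteration and all its tails are weakly homogeneous.

Let \(G\subseteq\PP_\theta\) be \(V\)-generic, and let \(G_\nu\) be its restriction to
\(\PP_\nu\). Recall that \(\DC_\nu\) says that if \(\Psi\) assigns a nonempty subset of a
set \(Z\) to each element of \(Z^{<\nu}\), then there is some \(z:\nu\to Z\) with
\(z(\xi)\in\Psi(z\restriction\xi)\) for all \(\xi<\nu\). Over \(\ZF+\DC_\nu\), a
\({\leq}\nu\)-closed forcing preserves \(\DC_\nu\) and adds no \(\nu\)-sequences of ground
model sets.

\begin{lma}\label{lma:DC}
For each \(\nu\in\Gamma\), \(N[G_\nu]\) satisfies that \(\nu\) is a cardinal and
\(\DC_\nu\) holds. If \(\nu\in X\), then \(\nu\) is regular in \(N[G_\nu]\).
\end{lma}
\begin{proof}
We proceed by induction. The case \(\nu=\omega\) is Proposition \ref{prp:ZF}.

Suppose the lemma holds below \(\kappa\in\Gamma\). For \(\nu<\kappa\) in \(\Gamma\), the
quotient \(\PP_\kappa/G_\nu\) is \({\leq}\nu\)-closed. Indeed, a name for a descending
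sequence determines names for its coordinatewise unions. The supports remain bounded
at direct limits, since these are taken at inaccessibles above the rank of \(\PP_\nu\).
Therefore \(N[G_\kappa]\vDash\DC_\nu\).

Suppose \(\kappa\notin X\). Then \(\kappa\) is a limit point of \(\Gamma\) that is not
inaccessible in \(N\). In \(N[G_\kappa]\), each \(N_\alpha\) with \(\alpha<\kappa\) has size
less than \(\kappa\), so \(\kappa\) is a singular cardinal. For singular \(\kappa\),
\(\DC_{<\kappa}\) implies \(\DC_\kappa\).

Suppose \(\kappa\in X\). The generic collapses give a wellorder of \(N_\kappa\) in
\(N[G_\kappa]\). We claim that every \(h:\rho\to N_\kappa\) in \(N[G_\kappa]\) with
\(\rho<\kappa\) lies in the extension by a complete suborder of \(\PP_\kappa\) that belongs
to \(N_\kappa\).

If \(\kappa\) is a limit point of \(\Gamma\), this follows from the closure of the
quotients. Otherwise let \(\nu\) be its predecessor, and work in \(N[G_\nu]\), where
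\(\kappa\) is inaccessible. For \(\alpha<\kappa\), let \(b(\alpha)<\kappa\) be least such
that for all \(\xi<\rho\), each condition in \(\Col(\nu^+,{<}\alpha)\) has an extension in
\(\Col(\nu^+,{<}b(\alpha))\) that decides \(h(\xi)\). Take \(\alpha\) of cofinality \(\nu^+\)
that is closed under \(b\). For each \(\xi\), the conditions deciding \(h(\xi)\) are dense
in \(\Col(\nu^+,{<}\alpha)\), and this proves the claim.

By the claim and inaccessibility, every such \(h\) has bounded range and has a name in
\(N_\kappa\). In particular, \(\kappa\) remains regular.

Now let \(Z\) and \(\Psi\) be an instance of \(\DC_\kappa\) in \(N[G_\kappa]\). Fix a name
\(\dot\Psi\) and a set \(Y\in N\) of names that includes a name for each element of \(Z\).
For \(x=(p,\dot h)\in N_\kappa\) and \(f:N_\alpha\to Y\), let \(\Phi(x,f)\) be the set of
\(y\in Y\) such that
\[p\Vdash y\in\dot\Psi\big(\langle f(\dot h(\xi))^{\dot G}:\xi\in\textnormal{dom}(\dot h)\rangle\big).\]
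If this set is empty or \(x\) does not have the right form, let \(\Phi(x,f)=Y\). Let \(F\)
be given by Proposition \ref{prp:closure}.

In \(N[G_\kappa]\), define \(h:\kappa\to N_\kappa\) by recursion, letting \(h(\rho)\) be the
least \(u\in N_\kappa\) such that
\[F(u)^{G_\kappa}\in\Psi\big(\langle F(h(\xi))^{G_\kappa}:\xi<\rho\rangle\big).\]
To see that \(u\) exists, take a name \(\dot h\in N_\kappa\) for \(h\restriction\rho\) and
\(\alpha<\kappa\) with \(h[\rho]\subseteq N_\alpha\). Some \(p\in G_\kappa\) forces some
\(y\in Y\) into the required value of \(\Psi\). By the choice of \(F\), we can take
\(y\in\ran(F)\). Thus \(\langle F(h(\xi))^{G_\kappa}:\xi<\kappa\rangle\) witnesses
\(\DC_\kappa\).
\end{proof}

Suppose \(\kappa\in X\) is a limit point of \(\Gamma\). By induction on \(\alpha<\kappa\),
the set \(V_\alpha\cap N[G]\) belongs to \(N_\kappa[G_\nu]\) for some \(\nu<\kappa\). For the
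successor step, this set is wellordered at a later stage below \(\kappa\), and after a
further stage no subsets of it are added. The limit step uses the regularity of
\(\kappa\). Hence \(V_\kappa\cap N[G]=N_\kappa[G_\kappa]\) is a model of ZFC of cardinality
\(\kappa\), and all its subsets in \(N[G]\) belong to \(N[G_\kappa]\).

Let \(W=N_\theta[G]\). Every element of \(W\) has a \(\PP_\nu\)-name for some
\(\nu<\theta\). So by the usual recursion, the forcing relation for each formula over
\(W\) is definable over \((N_\theta,X\cap\theta)\).

\begin{proof}[Proof of Theorem \ref{thm:reflect}]
Let \(\kappa<\theta\) be good. By \eqref{eq:elementary} applied to \(\kappa\), it is a
limit point of \(X\), so it is inaccessible in \(W\).

Suppose \(W\vDash\varphi(A,\kappa,\gamma)\) with \(A\subseteq W_\kappa\). Then
\(A\in N[G_\kappa]\). Fix a \(\PP_\kappa\)-name for \(A\), and let \(\dot A\) be the set of
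\((\tau,q)\in N_\kappa\) such that \(\tau\) is a \(\PP_\kappa\)-name and \(q\in\PP_\kappa\)
forces \(\tau\) into it. By the homogeneity of the tail, some \(p\in G_\kappa\) forces
that \(W\vDash\varphi(\dot A,\kappa,\gamma)\). By \eqref{eq:elementary}, this is a
first-order statement over \((N,X\cap\dinf)\) about \(p\), \(\dot A\), \(\kappa\), and
\(\gamma\). It can therefore be expressed in \(D\) from \(M\), without mentioning \(\theta\).

Let \(s\in I\) code \(\dot A\) and \(\gamma\), and take \(\xi<\kappa\) such that \(p\) is
definable from a member of \(\xi^\omega\). Apply Lemma \ref{lma:reflection} to obtain
\(\alpha\) and \(\bar s\). Since \(\kappa\) is both an element and a limit point of \(X\), so
is \(\alpha\). Hence \(\PP_\alpha=\PP_\kappa\cap N_\alpha\), and every element of \(N_\alpha\)
may be used as a parameter in the lemma. It follows that \(\bar s\) codes
\(\dot A\cap N_\alpha\) and some \(\beta<\kappa\). It also follows that \(p\) forces
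\[W\vDash\varphi(\dot A\cap N_\alpha,\alpha,\beta).\]

It remains to see that \((\dot A\cap N_\alpha)^G=A\cap W_\alpha\). The inclusion from
left to right is clear. Conversely, suppose \(\tau\in N_\alpha\) is a
\(\PP_\alpha\)-name and \(\tau^G\in A\). Every \(q\in G_\alpha\) has an extension
\(q'\in\PP_\kappa\) with \((\tau,q')\in\dot A\). By the choice of \(\alpha\), it has such an
extension in \(\PP_\alpha\). By genericity, some such \(q'\) belongs to \(G_\alpha\), as
required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clause (1) follows from Theorem \ref{thm:reflect}.

For (2), suppose \(\rho\) is an uncountable regular cardinal of \(W\) and
\(A\subseteq\rho\) is ordinal definable in \(W\). By homogeneity, \(A\) is definable from
ordinals over \((N_\theta,X\cap\theta)\), so it is \(\OD\) in \(D\). Since
\(N_\theta\subseteq W\), \(\rho\) is regular in \(M\) and has uncountable cofinality in
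\(V\). Let \(C\) be given by Lemma \ref{lma:club}. Then \(C\in W\).

The iteration adds no \(\omega\)-sequences of ordinals to \(N\), so \(W\) and \(V\) have the
same \(S^\rho_\omega\). Thus \(C\) witnesses in \(W\) that one of \(S^\rho_\omega\cap A\) and
\(S^\rho_\omega\setminus A\) is nonstationary.
\end{proof}

\end{document}
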